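\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[Universal dynamics of quaternion differential equations]
{Universal dynamics of quaternion polynomial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every volume and orientation preserving embedding of the $3$--ball is a $C^k$ limit of first return maps of cubic quaternion equations $\dot q=iq^3+aq^2+bq+c$. The equations can be taken arbitrarily close to the integrable Bernoulli equation $\dot q=i(q+q^3)$. So a family with finitely many parameters approximates all conservative dynamics in dimension three. We also prove that for every $n\ge3$ an open set of Bernoulli equations $\dot q=bq+aq^n$ have horseshoes and no analytic first integral, and that horseshoes already occur for quadratic quaternion equations.
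\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

We consider the differential equations
\begin{equation}\label{poly}
\dot q=a_nq^n+\dots+a_1q+a_0,\qquad q,a_0,\dots,a_n\in\HH,
\end{equation}
where $\HH$ denotes the quaternions. Their complex counterparts are solved by one quadrature and have simple phase portraits. The basic question about \eqref{poly} is whether its algebraic form still permits a global description of the flow, which now lives in $\R^4$.

Campos and Mawhin \cite{CM} and Wilczy\'nski \cite{Wi} studied periodic solutions of quaternion equations with periodic coefficients. For autonomous equations, Gasull, Llibre and Zhang \cite{GLZ} described the flow of $\dot q=aq^n$. Zhang \cite{Zh} then took up the Bernoulli equations
\begin{equation}\label{bern}
\dot q=bq+aq^n .
\end{equation}
He treated the cases where $a^{-1}b$ is real, or where $n=2$ and $a$ is real. In these cases the flow is governed by a Lyapunov function or by two first integrals. For example, almost every orbit of
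\begin{equation}\label{base}
\dot q=i(q+q^3)
\end{equation}
lies on an invariant $2$--torus. The case of general coefficients was left open in \cite{Zh}.

We show that outside these special cases the dynamics can be as complicated as that of an arbitrary volume preserving map in dimension three. Let $\B$ be the closed unit ball of $\R^3$, and let $\mathcal V$ be the set of $C^\infty$ embeddings $g:\B\to\R^3$ with $\det Dg\equiv1$. We call a $C^k$ map $G:\B\to\R^3$ a {\it return map} of a flow on $\HH$ if there are an open ball $D\supset\B\cup G(\B)$ and a $C^k$ embedding $\iota:\overline D\to\HH$, transversal to the flow, such that for each $X\in\B$ the orbit of $\iota(X)$ first returns to $\iota(\overline D)$ at $\iota(G(X))$. A return map persists, and changes little in $C^k$, under small analytic perturbations of the vector field.

The main result of this paper concerns the equations
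\begin{equation}\label{cubic}
\dot q=iq^3+aq^2+bq+c,\qquad a,b,c\in\HH .
\end{equation}

\begin{theorem}\label{t1}
Let $g\in\mathcal V$, $k\ge1$ and $\varepsilon>0$. Every neighbourhood of $(0,i,0)$ in $\HH^3$ contains a nonempty open set of coefficients $(a,b,c)$ for which equation \eqref{cubic} has a return map $G$ with $\|G-g\|_{C^k(\B)}<\varepsilon$.
\end{theorem}

Hence any phenomenon which occurs for some $g\in\mathcal V$, and survives all $C^k$ small perturbations of $g$, occurs for an open set of cubic equations arbitrarily near \eqref{base}.

\begin{corollary}\label{c1}
Theorem \ref{t1} has these consequences.
\begin{itemize}
\item[$(a)$] Let $n\ge3$, and let $\Lambda\subset\operatorname{int}\B$ be a compact hyperbolic set of some $g\in\mathcal V$. A nonempty open set of equations \eqref{poly} of degree $n$ have a hyperbolic set orbitally equivalent to the suspension of $g|_\Lambda$.
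\item[$(b)$] For all $n\ge3$ and $N\ge1$, a nonempty open set of equations \eqref{poly} of degree $n$ have at least $N$ normally hyperbolic invariant $2$--tori.
\item[$(c)$] For a residual set of entire series $f(q)=\sum_{n\ge0}a_nq^n$, the return maps of the single equation $\dot q=f(q)$ approximate every $g\in\mathcal V$ in every $C^k$ norm.
\end{itemize}
\end{corollary}

Approximation properties of this kind are known as universal dynamics. They were introduced by Bonatti and D\'\i az \cite{BD} and by Turaev \cite{Tu1,Tu2}; see also \cite{GTS,BGH}. Berger, Florio and Peralta-Salas \cite{BFP} proved universality for Beltrami fields, and Garrido and Mart\'\i n \cite{GM} for the family of all restricted planar circular $(n+1)$--body problems. Both results concern area preserving maps of the disc. All these constructions use an unbounded number of parameters, for instance the masses of more and more bodies in \cite{GM}. The proof of Theorem \ref{t1} uses seven real parameters, whatever $g$, $k$ and $\varepsilon$ are.

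The next result deals with the Bernoulli equations themselves. By a {\it horseshoe} of a flow we mean a compact hyperbolic set which is a suspension of a full shift on at least two symbols. It has positive topological entropy and contains infinitely many hyperbolic periodic orbits.

\begin{theorem}\label{t2}
Let $n\ge3$. Every neighbourhood of $(i,i)$ in $\HH^2$ contains a nonempty open set of coefficients $(a,b)$ for which equation \eqref{bern} has these properties.
\begin{itemize}
\item[$(a)$] It has a hyperbolic periodic orbit with a transversal homoclinic orbit, and hence a horseshoe.
\item[$(b)$] Every real analytic first integral on a connected open set containing these two orbits is constant.
\end{itemize}
\end{theorem}

Finally, two is the least degree in which \eqref{poly} can be chaotic.

\begin{theorem}\label{t3}
For a nonempty open set of $(a,b,c)\in\HH^3$ the equation $\dot q=aq^2+bq+c$ has a horseshoe.
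\end{theorem}

As far as we know, chaos had not been proved before for any equation \eqref{poly}. Note that the equation in Theorem \ref{t1} depends on $g$, $k$ and $\varepsilon$. We do not decide whether one polynomial equation can serve for all $g$, whether the condition $\det Dg\equiv1$ can be dropped, or whether Theorems \ref{t1} and \ref{t2} have analogues in degree two.

To prove Theorem \ref{t1} we rescale the return map near a homoclinic loop of \eqref{base}. The limit is a rotation of $\R^3$ composed with a sinusoidal shear, a three dimensional relative of Zaslavsky's web map \cite{ZSUC}. Here we use Melnikov's method \cite{GH} and the idea of the separatrix map \cite{PT}. If the rotation has prime order $N$, then the $N$th iterate of the limit map is a product of $N$ shears. The key observation is that their $N$ phases can be prescribed independently, just by moving the point at which the iterate is examined. These phases replace the missing parameters. The proof ends with a Lie algebra argument in the tradition of \cite{An,Tu1,BGH}.

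Section \ref{s2} introduces coordinates and a splitting formula. Section \ref{s3} contains the proofs. One residue computation is postponed to the appendix.

\section{Basic preliminaries}\label{s2}

We write $\HH=\C\oplus\C j$, where $j^2=-1$ and $j\xi=\bar\xi j$ for $\xi\in\C$. Outside $\C$ we use the variables
\[
q=\xi+\rho e^{i\phi}j,\qquad \xi=x+ip,\qquad y=\sqrt{p^2+\rho^2},\qquad z=x+iy .
\]
Since $(q-x)^2=-y^2$, every real polynomial $R$ satisfies
\[
R(q)=\widehat R+R^\circ\rho e^{i\phi}j,\quad\text{where}\quad R^\circ=\frac{\im R(z)}y,\quad \widehat R=\re R(z)+ipR^\circ .
\]
Put $Q(q)=q+q^{m+1}$ with $m\ge2$, and consider
\begin{equation}\label{pert}
\dot q=iQ(q)+P(q)+\sum_l j\kappa_lR_l(q).
\end{equation}
Here $P$ and $R_l$ are real polynomials and $\kappa_l\in\C$. The small parameter $\mu$ consists of the coefficients of $P$ and the numbers $\kappa_l$. Separating components gives
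\begin{equation}\label{zrho}
\begin{aligned}
\dot z&=\frac{ip}yQ(z)+P(z)+\frac{i\rho}y\sum_l\re(\kappa_le^{i\phi})R_l(z),\\
\dot\rho&=\rho P^\circ+\sum_l\re(\kappa_le^{i\phi}\widehat R_l).
\end{aligned}
\end{equation}
Conjugation by $e^{i\vartheta/2}$ shows that the family \eqref{pert} is invariant under
\begin{equation}\label{sym}
(\phi,\kappa)\mapsto(\phi+\vartheta,e^{-i\vartheta}\kappa),\qquad\vartheta\in\R .
\end{equation}

For $\mu=0$ the equation is
\begin{equation}\label{unp}
\dot\xi=i\widehat Q,\qquad\dot\rho=0,\qquad\dot\phi=Q^\circ .
\end{equation}
It has the first integrals $\rho$ and $H=\re\int dz/Q(z)=-\frac1m\log|1+z^{-m}|$, which are equivalent to those found in \cite{Zh}.

Assume that for $\rho$ near some $\rho_0>0$ the planar system $\dot\xi=i\widehat Q$ has a hyperbolic saddle at a real point $x_*(\rho)$, with $\omega:=Q^\circ>0$ there. Assume also that it has a homoclinic solution $\xi(t)$, depending smoothly on $\rho$, along which $Q(z)\ne0$. With $z_*=x_*+i\rho$ we have $Q(z_*)=i\rho\omega$. The eigenvalues of the saddle are $\pm\lambda$, where $\lambda^2=-\omega\re Q'(z_*)$. The first integral $h=H(z_*)-H(z)$ has the expansion
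\begin{equation}\label{hess}
h=\frac{\lambda^2(x-x_*)^2-\omega^2p^2}{2\rho^2\omega^3}+O(|\xi-x_*|^3).
\end{equation}
Since $dH(z_*)/d\rho=1/(\rho\omega)$, equations \eqref{zrho} give
\begin{equation}\label{hdot}
\dot h=\mathcal M:=\frac{P^\circ}\omega-\re\frac{P(z)}{Q(z)}+\sum_l\re\Big[\kappa_le^{i\phi}\Big(\frac{\widehat R_l}{\rho\omega}+\rho\,\Gamma_l\Big)\Big],
\end{equation}
where $\Gamma_l=y^{-1}\im(R_l(z)/Q(z))$. By \eqref{hess}, $\mathcal M$ vanishes at the saddles.

In $\HH$ the saddles form a cylinder of periodic orbits, which is normally hyperbolic of every order. Multiply the perturbation by a cut--off function of $\rho$ equal to $1$ near $\rho_0$. All orbits used below stay where this function is $1$. By the persistence theorem for normally hyperbolic manifolds \cite{Fe,HPS}, for small $\mu$ the cylinder, its local stable and unstable manifolds and their strong foliations persist. They are unique, and they are smooth in all variables and in $\mu$. From now on {\it smooth} means of a fixed finite class, as high as we need.

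By \eqref{hess} and the Morse lemma, $h=u_0v_0$ in suitable coordinates $u_0,v_0$ depending on $(\xi,\rho)$. The perturbed local stable and unstable manifolds are graphs over $\{u_0=0\}$ and $\{v_0=0\}$. Subtracting the graph functions from $u_0$ and $v_0$, we get coordinates $(u,v,\rho,\phi)$ near the cylinder in which
\begin{equation}\label{nf}
\dot u=Uu,\qquad\dot v=-Vv,\qquad U,V>0,\qquad U-V=O(|\mu|).
\end{equation}
By uniqueness, $u$ and $v$ are invariant under \eqref{sym}.

Fix small sections $\Sigma^-\subset\{u=\mathrm{const}\}$ and $\Sigma^+\subset\{v=\mathrm{const}\}$, containing full $\phi$--circles, through which the loop leaves and re-enters this neighbourhood at times $t_-<t_+$. Put
\[
\Phi(t)=\int_0^tQ^\circ\,dt,\qquad E(t)=e^{i\Phi(t)} .
\]
The homoclinic orbits of \eqref{unp} are $(\xi(t),\rho,\varphi+\Phi(t))$, so we label the points of $\Sigma^-\cap\{v=0\}$ by $\rho$ and $\varphi=\phi-\Phi(t_-)$. Let $S(\rho,\varphi,\mu)$ be the value of $uv$ when the perturbed orbit of such a point reaches $\Sigma^+$. We need the following form of Melnikov's formula.

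\begin{lemma}\label{mel}
The function $S$ is smooth, and $S=\int_{-\infty}^{\infty}\mathcal M\,dt+O(|\mu|^2)$, where the integral is taken along $(\xi(t),\rho,\varphi+\Phi(t))$.
\end{lemma}

\begin{proof}
Write $uv=h+h_1+O(|\mu|^2)$ with $h_1$ linear in $\mu$. Then $h_1$ vanishes on the unperturbed cylinder. By \eqref{nf}, $d(uv)/dt=O(|\mu|^2)$ at points where $h=0$. Hence $\dot h_1=-\mathcal M$ along the unperturbed orbit for $t\le t_-$ and for $t\ge t_+$. So $h_1(t_-)=-\int_{-\infty}^{t_-}\mathcal M\,dt$ and $h_1(t_+)=\int_{t_+}^\infty\mathcal M\,dt$. Between the sections $h$ changes by $\int_{t_-}^{t_+}\mathcal M\,dt+O(|\mu|^2)$. Adding the changes of $h$ and $h_1$ gives the formula.
\end{proof}

\section{Proof of the main results}\label{s3}

\subsection{Proof of Theorem \ref{t1}}

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and let $\mathcal R_\theta$ be the rotation by the angle $\theta$ about the axis spanned by $\mathbf e=(1,1,1)$. Define the {\it web map}
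\[
F_{\theta,\nu}(X)=\mathcal R_\theta\big(X+\nu\cos(X_1)\,e_2\big),\qquad0<\theta<\pi,\quad\nu\in\R .
\]
It descends to the cylinder $\R^3/2\pi\Z\mathbf e$.

\begin{proposition}\label{web}
Let $g\in\mathcal V$, $k\ge1$, $\varepsilon>0$, and let $D\supset\B\cup g(\B)$ be an open ball. There are a web map $F$, an integer $N$ and a map $\Psi(X)=X_0+\epsilon X$ with $\epsilon>0$ such that
\[
\|\Psi^{-1}\circ F^N\circ\Psi-g\|_{C^k(\B)}<\varepsilon .
\]
Moreover $\Psi(\overline D)$ embeds in $\R^3/2\pi\Z\mathbf e$, where it is disjoint from $F^n(\Psi(\B))$ for $0<n<N$.
\end{proposition}

\begin{proposition}\label{lim}
Let $F$ be a web map and $k\ge1$. There is a sequence of equations \eqref{cubic} with $(a,b,c)\to(0,i,0)$, together with cross sections carrying $C^k$ coordinates whose ranges exhaust $\R^3/2\pi\Z\mathbf e$, such that the first return maps converge to $F$ in $C^k$ on compact sets.
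\end{proposition}

These propositions imply Theorem \ref{t1}. Indeed, we may assume that $\varepsilon$ is smaller than the distance from $g(\B)$ to $\partial D$. Take $F,N,\Psi$ from Proposition \ref{web} and an equation far along the sequence of Proposition \ref{lim}. Let $\iota$ be $\Psi$ followed by the parametrization of the section. The first return of $\iota(\B)$ to $\iota(\overline D)$ is its $N$th return to the section, so the corresponding map $G$ is $\varepsilon$--close to $g$. This property is open in $(a,b,c)$.

\begin{proof}[Proof of Proposition \ref{web}]
For $\vartheta\in\R$ and $c\in\C$ put
\[
\ell_\vartheta(X)=\langle e_1,\mathcal R_\vartheta X\rangle,\qquad
V_{\vartheta,c}(X)=\re\big(ce^{i\ell_\vartheta(X)}\big)\,\mathcal R_{-\vartheta}e_2 .
\]
Since $\ell_\vartheta(\mathcal R_{-\vartheta}e_2)=0$, the field $V_{\vartheta,c}$ is divergence free, and its time one map is the shear $\exp V_{\vartheta,c}=\mathrm{id}+V_{\vartheta,c}$. Let $\mathcal G$ be the group of finite compositions of these shears.

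\smallskip
\noindent{\it Step $1$. There are arbitrarily small $\epsilon>0$ and maps $\mathcal S\in\mathcal G$ such that $\epsilon^{-1}\mathcal S(\epsilon X)$ is as close to $g$ in $C^k(\B)$ as we wish.}

Let $\mathfrak g$ be the Lie algebra generated by the fields $V_{\vartheta,c}$. Its elements are bounded with all their derivatives. By the product formulas for the flow of a sum and of a bracket, their time one maps are $C^\infty$ limits, on compact sets, of elements of $\mathcal G$.

Let $\mathcal D_d$ be the space of divergence free homogeneous polynomial fields of degree $d$. Let $\mathfrak h_d\subset\mathcal D_d$ consist of the terms of degree $d$ of those elements of $\mathfrak g$ whose Taylor series at $0$ has no terms of lower degree. Then $[\mathfrak h_d,\mathfrak h_{d'}]\subset\mathfrak h_{d+d'-1}$. For $\vartheta=0,\pm2\pi/3$ the rotation $\mathcal R_\vartheta$ permutes the basis cyclically. So $\mathfrak g$ contains $\cos(X_1)e_2$, $\sin(X_1)e_2$ and their cyclic permutations. Therefore $\mathfrak h_0=\mathcal D_0$. Also $\mathfrak h_1$ contains $X_1e_2$, $X_2e_3$ and $X_3e_1$, which generate $\mathcal D_1=\mathfrak{sl}_3(\R)$.

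The algebra $\mathfrak g$ is infinite dimensional and consists of analytic fields, so $\mathfrak h_d\ne0$ for infinitely many $d$. Taking brackets with $\mathfrak h_0$ gives $\mathfrak h_d\ne0$ for all $d$. Each $\mathcal D_d$ is an irreducible $\mathfrak{sl}_3$--module \cite[\S13.2]{FH}. Hence $\mathfrak h_d=\mathcal D_d$ for all $d$.

Let $W=\sum W_d$, with $W_d\in\mathcal D_d$, be a polynomial field. Choose $Y_d\in\mathfrak g$ with $Y_d=W_d+O(|X|^{d+1})$ and put $Y^\epsilon=\sum\epsilon^{1-d}Y_d\in\mathfrak g$. Then $\epsilon^{-1}Y^\epsilon(\epsilon X)\to W(X)$ in $C^\infty$ on compact sets as $\epsilon\to0$. So it suffices to approximate $g$ on $\B$ by compositions of time one maps of divergence free polynomial fields.

This is standard, compare \cite[Lemma 2]{Tu2}. The embeddings
\[
X\mapsto tg(0)+\frac{g(tX)-g(0)}t
\]
join $Dg(0)$ to $g$ in $\mathcal V$, and $SL_3(\R)$ is connected. So there is a smooth path $g_t$ in $\mathcal V$ from the identity to $g$. Its velocity field on $g_t(\B)$ is divergence free. By the Poincar\'e lemma it is the curl of a field which is smooth in $(t,X)$, and we extend that field to $\R^3$. Now freeze time on short intervals and approximate each frozen vector potential by a polynomial.

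\smallskip
\noindent{\it Step $2$. The phases of the shears in $F^N$ are free.}

Let $M\ge1$, let $N>2M$ be a prime, and let $F=F_{\theta,\nu}$ with $\theta=2\pi M/N$. Since $\mathcal R_\theta^N=\mathrm{id}$,
\begin{equation}\label{word}
F^N(X_0+X)-X_0=\exp V_{(N-1)\theta,\,\nu e^{i\psi_{N-1}}}\circ\dots\circ\exp V_{0,\,\nu e^{i\psi_0}}(X),
\end{equation}
where $\psi_n=\ell_{n\theta}(X_0)$.

The linear forms $\ell_{n\theta}$, $0\le n<N$, are independent over $\mathbb Q$. Indeed, suppose $\sum m_n\ell_{n\theta}=0$ with $m_n\in\Z$. Restricting to the plane $\mathbf e^\perp$ gives $\sum m_ne^{in\theta}=0$. Since $N$ is prime, all $m_n$ are equal. Evaluating at $\mathbf e$ gives $\sum m_n=0$, so they all vanish.

We can therefore choose $X_*\notin\R\mathbf e$ such that the $N$ numbers $\ell_{n\theta}(X_*)$ are rationally independent. By Kronecker's theorem, any prescribed point of $(\R/2\pi\Z)^N$ is approximated by the phases $(\psi_n)$ of points $X_0=tX_*$ with $t$ arbitrarily large.

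\smallskip
\noindent{\it Step $3$. Every $\mathcal S\in\mathcal G$ is a limit of maps \eqref{word}.}

Write $\mathcal S=\exp V_{\vartheta_M,c_M}\circ\dots\circ\exp V_{\vartheta_1,c_1}$. By continuity we may assume $0<\vartheta_l<2\pi$. Put $c(t)=\sum c_l\chi_l(t)$, where $\chi_l\ge0$ is a $C^\infty$ function with integral $1$ supported near $t_l=(l-1+\vartheta_l/2\pi)/M$. As the supports shrink, the time one map of
\begin{equation}\label{control}
\dot X=V_{2\pi Mt,\,c(t)}(X),\qquad0\le t\le1,
\end{equation}
tends to $\mathcal S$. Fix such a function $c(t)$ and a number $A>\max|c|$, and take $\nu=A/N$. For each even $n\le N-3$ choose phases with
\[
A(e^{i\psi_n}+e^{i\psi_{n+1}})=2c(n/N).
\]
The product of the two corresponding shears in \eqref{word} is
\[
\mathrm{id}+\tfrac2N\,V_{2\pi Mn/N,\,c(n/N)}+O(N^{-2})
\]
in every $C^k(\R^3)$, and the last shear is $\mathrm{id}+O(N^{-1})$. This is Euler's scheme for \eqref{control}. So with these phases the right side of \eqref{word} converges in $C^k$ to the time one map of \eqref{control} as $N\to\infty$.

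\smallskip
To conclude, choose $\epsilon$ and $\mathcal S$ by Step 1, with $\epsilon\operatorname{diam}D<1$. Then choose $c(t)$, $N$ and the phases by Step 3, and finally $X_0$ by Step 2. This gives the required estimate. For $0\le n\le N$ we have $|F^n(X)-\mathcal R_{n\theta}X|\le A$, and $X_0$ can be taken arbitrarily far from the axis. Projecting to $\mathbf e^\perp$ gives the disjointness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lim}]
In \eqref{pert} take
\[
Q=q+q^3,\quad P=\alpha_0+\alpha_1q+\alpha_2(1+q^2),\quad R_1=1,\quad R_2=1+q^2 .
\]
This is an equation \eqref{cubic}, and $(a,b,c)\to(0,i,0)$ as $\mu=(\alpha,\kappa)\to0$.

\smallskip
\noindent{\it Step $1$. The homoclinic loop.}

Put $r=\rho^2$ and $s=|q|^2=r+|\xi|^2$. System \eqref{unp} reads
\begin{equation}\label{unp3}
\dot\xi=i\big(\xi^3+(1-2r)\xi-r\bar\xi\big),\qquad\dot\phi=Q^\circ=1-r+\xi^2+\xi\bar\xi+\bar\xi^2 .
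\end{equation}
Let $r=1/(2+\cos2\beta)$ with $0<\beta<\pi/4$. Then $\xi=0$ is a saddle with
\[
\omega=1-r,\qquad\lambda=r\sin2\beta,\qquad\Omega:=\omega/\lambda=\cot\beta .
\]
With $\gamma=\lambda/\sqrt{1-2r}$, a homoclinic solution is given by
\begin{equation}\label{loop}
\xi=\frac\gamma{\cosh(\sigma-i\beta)},\qquad\dot\sigma=\frac{\lambda s}r,\quad\sigma(0)=0,\qquad E=e^{i\Omega\sigma}\,\frac\xi{\bar\xi}.
\end{equation}
To check this, substitute in \eqref{unp3} and use the identities
\[
\lambda\frac{d\xi}{d\sigma}=i\xi\Big(r\frac\xi{\bar\xi}-1+2r\Big),\qquad
(1-2r)|\xi|^2(|\xi|^2+2r)=r^2(\xi^2+\bar\xi^2),
\]
which follow from the addition formulas for $\cosh$. Along the loop $\arg\xi$ increases from $-\beta$ to $\beta$. In particular $x>0$ there, and $I:=\int_{-\infty}^\infty x\,dt>0$. Conservation of $H$ gives $|Q(z)|^2=\omega^2s^3/r^2$ on the loop. By \eqref{hess}, $h>0$ in the sector between the two ends of the loop. So we may take $\Sigma^-\subset\{u=d\}$ and $\Sigma^+\subset\{v=d\}$ with a small $d>0$.

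\smallskip
\noindent{\it Step $2$. Choice of the level $\rho_0$.}

We have $\widehat R_1=1$ and $\widehat R_2=\omega+\xi^2$. Let $R_l^*$ be the value of $\widehat R_l$ at $\xi=0$. Define $A_l\in\R$ and $B_l,C_l\in\C$, all functions of $\rho$, by
\begin{equation}\label{ABC}
\begin{aligned}
\int_{-\infty}^\infty\mathcal M\,dt&=\sum_{l=0}^2\alpha_lA_l+\sum_{l=1}^2\re(\kappa_lB_le^{i\varphi}),\\
C_l&=\int_{-\infty}^\infty n_lE\,dt,\qquad n_l=\frac1\rho\Big(\widehat R_l-\frac{R_l^*Q^\circ}\omega\Big).
\end{aligned}
\end{equation}
The last integral converges because $n_l$ vanishes at the saddle. We claim that there are arbitrarily small $\beta$ for which
\begin{equation}\label{nondeg}
A_0>0,\qquad\chi:=-\rho A_0\frac d{d\rho}\Big(\frac{A_2}{A_0}\Big)>0,\qquad B_1C_2-B_2C_1\ne0 .
\end{equation}
The third condition holds for all small $\beta$, as we prove in the appendix. By \eqref{hdot}, the equation $\dot p=\re Q(z)$ and Green's formula,
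\[
A_0=-\frac{r^2}{\omega^2}\oint\frac{dp}{s^3}=\frac{6r^2}{\omega^2}\iint\frac x{s^4}\,dx\,dp,
\]
where the double integral is over the interior of the loop. This region lies in a sector of angle $2\beta$ and radius $O(\beta)$, so $0<A_0=O(\beta^4)$. On the other hand,
\[
A_2=\int_{-\infty}^\infty x\Big(\frac2\omega-\frac1s\Big)dt\ge\Big(\frac2\omega-\frac1r\Big)I=\frac{2\sin^2\beta}\omega\,I,
\]
and $I\to\sqrt3\,\pi$ as $\beta\to0$ by \eqref{loop}. Thus $A_2/A_0\to+\infty$ as $\rho$ decreases to $1/\sqrt3$. The mean value theorem proves the claim.

Fix such a $\beta$ and let $\rho_0$ be the corresponding level. In Steps 3 and 4 the constants $\omega,\lambda,\Omega,I,\chi,R_l^*,B_l,C_l,t_\pm$ and the functions $\Phi,E$ refer to this level. We replace the coordinate $\rho$ by
\[
\eta=\log\frac\rho{\rho_0}-\sum_l\re\frac{\kappa_lR_l^*e^{i\phi}}{i\rho_0\omega}.
\]
By \eqref{zrho},
\begin{equation}\label{etadot}
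\dot\eta=\alpha_1+2\alpha_2x+\sum_l\re(\kappa_ln_le^{i\phi})+O\big(|\mu|(|\mu|+|\eta|)\big).
\end{equation}

\smallskip
\noindent{\it Step $3$. The passage from $\Sigma^+$ to $\Sigma^-$.}

Let $\delta\to0^+$ and $L=\log(1/\delta)$, and assume $|\mu|\le L\sqrt\delta$. Consider initial points of $\Sigma^+$ with $uv=\delta e^\ell$, where $\ell$ and $\eta/\sqrt\delta$ are bounded. We write $\OO(\delta^a)$ for a function of $(\ell,\eta/\sqrt\delta,\phi)$ whose $C^k$ norm is at most $\delta^a$ times a fixed power of $L$. We claim that the orbit reaches $\Sigma^-$ at a point with
\begin{equation}\label{local}
\begin{aligned}
\tilde\ell&=\ell+\OO(\delta^{1/2}),\qquad\tilde\phi=\phi+\Omega(L-\ell)+\mathrm{const}+\OO(\delta^{1/2}),\\
\tilde\eta&=\eta+\frac{\alpha_1}\lambda(L-\ell+\mathrm{const})+2\alpha_2\Big(\int_{t_+}^\infty+\int_{-\infty}^{t_-}\Big)x\,dt\\
&\qquad+\sum_l\re\Big[\kappa_l\big(C_l^+e^{i(\phi-\Phi(t_+))}+C_l^-e^{i(\tilde\phi-\Phi(t_-))}\big)\Big]+\OO(\delta),
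\end{aligned}
\end{equation}
where $C_l^+=\int_{t_+}^\infty n_lE\,dt$ and $C_l^-=\int_{-\infty}^{t_-}n_lE\,dt$.

By \eqref{nf}, $u$ increases and $v$ decreases. The passage takes time $O(L)$, during which $\eta$ changes by $O(L|\mu|)$. So the orbit does reach $\Sigma^-$. Use $\tau=\log u$ as the independent variable and $\ell=\log(uv/\delta)$, $\eta$, $\phi$ as the unknowns. We have $\partial_\tau=u\partial_u-v\partial_v$ and $\partial_\ell=v\partial_v$. Hence the right side of the system has derivatives in $(\tau,\ell,\eta,\phi,\mu)$ bounded uniformly in $\delta$.

For $\mu=0$ the unknowns $\ell,\eta$ are constant, and $d\phi/d\tau$ does not depend on $\phi$. So all entries of the Jacobian matrix are $O(|\mu|)$, except for the derivatives of $d\phi/d\tau$ in $\ell$ and $\eta$. After replacing $\phi$ by $\phi/L$, the whole matrix is $O(1/L)$. The $\tau$--interval has length $O(L)$, so by Gronwall's inequality the transition matrices of the original variational equation are $O(L)$. Apply variation of constants to the higher variational equations. By induction, each derivative of the passage map in the initial data and in $\mu$, up to order $k+2$, is bounded by a power of $L$.

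Now use Taylor's formula in $(\mu,\eta)$, together with \eqref{etadot}. It gives the formula for $\tilde\ell$, and
\begin{align*}
\tilde\phi&=\phi+\int Q^\circ dt+\OO(\delta^{1/2}),\\
\tilde\eta&=\eta+\int\Big(\alpha_1+2\alpha_2x+\sum_l\re(\kappa_ln_le^{i\phi})\Big)dt+\OO(\delta).
\end{align*}
These integrals are taken along the unperturbed passage with $\eta=0$ and $uv=\delta e^\ell$.

It remains to evaluate integrals of $f$ and of $fe^{i\phi}$, where $f(u,v)$ is smooth and $f(0,0)=0$. Cut the passage at $u=\sqrt\delta$. On the second part we have
\[
dt=\frac{du}{uU},\qquad\phi=\phi_{\rm exit}-\int_u^d\frac{Q^\circ\,du}{uU},
\]
and $v=\delta e^\ell/u$ is $O(\sqrt\delta)$ together with its derivatives in $\ell$. Replacing $v$ by $0$ costs $\OO(\delta^{1/2})$. Extending the integral down to $u=0$ costs the same, because $f(u,0)=O(u)$. The result is the integral along the unstable separatrix up to $\Sigma^-$, with final phase $\phi_{\rm exit}=\tilde\phi+\OO(\delta^{1/2})$. In the same way, with $v$ as the variable, the first part gives the integral along the stable separatrix from $\Sigma^+$, with initial phase $\phi$.

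Taking $f=U-\lambda$ and using $\int U\,dt=L-\ell+2\log d$, we find that the passage time is $(L-\ell+\mathrm{const})/\lambda+\OO(\delta^{1/2})$. Taking $f=Q^\circ-\omega$, $f=x$ and $f=n_l$ then proves \eqref{local}.

\smallskip
\noindent{\it Step $4$. The return map to $\Sigma^-$.}

On $\Sigma^-$ use the coordinates $uv$, $\varphi=\phi-\Phi(t_-)$ and
\[
\zeta=\eta-\sum_l\re(\kappa_lC_l^-e^{i\varphi}).
\]
The map from $\Sigma^-$ to $\Sigma^+$ is smooth, and it preserves $uv$ when $\mu=0$. So it sends $uv$ to $(1+O(|\mu|))uv+S$. By \eqref{sym}, $S$ is a function of $(\zeta,\alpha,\kappa e^{i\varphi})$. Since $\zeta=\log(\rho/\rho_0)+O(|\mu|)$, Lemma \ref{mel} gives
\begin{equation}\label{S}
S=S_0(\zeta,\alpha)+\sum_{l=1}^2\re\big(\kappa_lS_l(\zeta,\alpha)e^{i\varphi}\big)+O(|\kappa|^2),
\end{equation}
where $S_0=\sum\alpha_lA_l(\rho_0e^\zeta)+O(|\alpha|^2)$ and $S_l(0,0)=B_l$.

Let $uv/\delta$ and $\zeta/\sqrt\delta$ be bounded on $\Sigma^-$, and suppose that the orbit arrives at $\Sigma^+$ with $uv=\delta e^\ell$, where $\ell$ is bounded in $C^k$. Integrate \eqref{etadot} over $[t_-,t_+]$ and compose with \eqref{local}. The three parts of each integral $C_l$ add up, and the orbit returns to $\Sigma^-$ with
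\begin{equation}\label{ret}
\begin{aligned}
\tilde\zeta&=\zeta+\frac{\alpha_1}\lambda(L_1-\ell)+2I\alpha_2+\sum_l\re(\kappa_lC_le^{i\varphi})+\OO(\delta),\\
\tilde\varphi&=\varphi+\Omega(L_2-\ell)+\OO(\delta^{1/2}).
\end{aligned}
\end{equation}
Here $L_1-L$ and $L_2-L$ are constants.

Fix $K>0$ and $c_1,c_2\in\R$. Let $\delta\to0$ along a sequence with $\Omega L_2\in2\pi\Z$, and put
\[
\alpha_2=\sqrt{\frac{K\delta L_1}{2I\chi}},\qquad\alpha_1=-\frac{2I\lambda\alpha_2}{L_1},\qquad\zeta_0=\frac\delta{\chi\alpha_2}\asymp\sqrt{\delta/L}.
\]
Since $A_0\ne0$, the implicit function theorem gives $\alpha_0$ with $S_0(0,\alpha)=0$. Then $\alpha/\alpha_2\to(-A_2/A_0,0,1)$, and therefore $\partial_\zeta S_0(0,\alpha)=-\alpha_2(\chi+o(1))$. By the third condition in \eqref{nondeg} we can choose $\kappa=O(\zeta_0)$ such that
\[
\sum_l\kappa_lS_l(0,\alpha)=\delta c_1,\qquad\sum_l\kappa_lC_l=-\zeta_0c_2 .
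\]
Note that $|\mu|=O(\sqrt{\delta L})$, so Step 3 applies.

Rescale $\Sigma^-$ by $uv=\delta Y$ and $\zeta=-\zeta_0Z$. In \eqref{S} the terms of order $|\kappa|^2$ and $|\kappa\zeta|$ are $O(\delta/L)=o(\delta)$. Hence $e^\ell=Y+Z+c_1\cos\varphi+o(1)$ in $C^k$. In \eqref{ret} the terms containing $\alpha$ add up to $K\zeta_0\ell$, and the error is $o(\zeta_0)$. Consequently the first return map converges to
\begin{equation}\label{sep}
\begin{aligned}
\tilde Y&=Y+Z+c_1\cos\varphi,\\
\tilde Z&=Z+c_2\cos\varphi-K\log\tilde Y,\\
\tilde\varphi&=\varphi-\Omega\log\tilde Y,
\end{aligned}
\end{equation}
in $C^k$ on compact subsets of $\{Y+Z+c_1\cos\varphi>0\}$.

\smallskip
\noindent{\it Step $5$. The web map.}

In \eqref{sep} replace $(Y,Z,c_1,c_2)$ by $(1+Y/\Omega,\,Z/\Omega,\,c_1/\Omega,\,c_2/\Omega)$. Let $\beta\to0$ through values satisfying \eqref{nondeg}. Then $\Omega\to\infty$, and the maps converge in $C^k$ on compact sets to
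\begin{equation}\label{sep2}
\tilde Y=Y+Z+c_1\cos\varphi,\qquad\tilde Z=Z+c_2\cos\varphi-K\tilde Y,\qquad\tilde\varphi=\varphi-\tilde Y .
\end{equation}
Choosing $\delta$ small enough for each $\beta$, we obtain \eqref{sep2} as a limit of first return maps with $\mu\to0$.

With $X=(Y,Z,\varphi)$, the map \eqref{sep2} is $X\mapsto\mathcal A(X+w\cos\varphi)$. Here $w=(c_1-c_2,c_2,0)$, and $\mathcal A$ is the linear map obtained for $c_1=c_2=0$. For $K=2-2\cos\theta$ the eigenvalues of $\mathcal A$ are $1,e^{\pm i\theta}$. The linear form $\varphi$ is cyclic for $\mathcal A$, because $\varphi\circ\mathcal A^{-1}=\varphi+Y$ and $\varphi\circ\mathcal A=\varphi-Y-Z$. The form $X_1$ is cyclic for $\mathcal R_\theta$. Hence a linear change of coordinates takes $\mathcal A$ to $\mathcal R_\theta$ and $\varphi$ to $X_1$. It takes the fixed vector $(0,0,1)$ to $\mathbf e$. Since $w$ is an arbitrary vector of $\ker\varphi$, we can choose $c_1,c_2$ so that $w$ goes to $\nu e_2$. Then \eqref{sep2} becomes $F_{\theta,\nu}$.
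\end{proof}

This finishes the proof of Theorem \ref{t1}.

\subsection{Proof of Corollary \ref{c1}}

{\it Statements $(a)$ and $(b)$.} Return maps persist when small terms of higher degree are added, so it suffices to treat $n=3$. Statement $(a)$ follows from Theorem \ref{t1} and the structural stability of hyperbolic sets. For $(b)$, take an axisymmetric divergence free field supported in $\B$, whose stream function has $N$ nondegenerate saddles off the axis. Its time one map $g$ has $N$ normally hyperbolic invariant circles. They persist for a nearby return map, and their suspensions are the required tori.

\smallskip
\noindent{\it Statement $(c)$.} Write $f=f_0+if_1+jf_2+ijf_3$, where the $f_l$ are entire functions with real coefficients. We use the topology of locally uniform convergence of the $f_l$. For given $g,k,\varepsilon$, the set $\mathcal U$ of those $f$ which have a return map $\varepsilon$--close to $g$ in $C^k$ is open. By Theorem \ref{t1} it contains a cubic $f^*$, and it is invariant under real translations of $q$.

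Given $f$, take a large disc $\Delta\subset\C$ centred at $0$ and a disjoint translate $\Delta+T$ with $T\in\R$. By Runge's theorem there are real polynomials close to $f_l$ on $\Delta$ and to $f_l^*(\cdot-T)$ on $\Delta+T$. Hence $\mathcal U$ is dense. This is Birkhoff's classical argument for translates of entire functions. Since $\mathcal V$ is separable, Baire's theorem completes the proof. \qed

\subsection{Proof of Theorem \ref{t2}}

{\it Statement $(a)$.} Let $m=n-1$ and $z_0=e^{i\pi/m}=x_0+iy_0$. Then $y_0>0$, $Q(z_0)=0$ and $Q'(z_0)=-m$. The function $w=1+z^{-m}$ is a holomorphic coordinate near $z_0$, with
\[
z=z_0\big(1+w/m+O(w^2)\big),\qquad Q(z)=\frac{zw}{w-1}.
\]
For $\mu=0$, equations \eqref{zrho} give $\dot w=-im(p/y)w$.

On the curve $w=\epsilon e^{i\vartheta}$ the function $(y-y_0)/\epsilon$ is analytic in $(\vartheta,\epsilon)$, and it equals $m^{-1}\sin(\vartheta+\pi/m)$ at $\epsilon=0$. So for small $\epsilon>0$ the function $y$ has a unique minimum $\rho=y_0-\epsilon/m+O(\epsilon^2)$ on the curve. It is nondegenerate and is attained at $\vartheta_*=-\pi/2-\pi/m+O(\epsilon)$. Since $dz/d\vartheta=-iQ/m$, we have $\re Q=0$ there. Put $\vartheta=\vartheta_*+\psi$. Then
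\[
Q(z)=i\epsilon e^{i\psi}+O(\epsilon^2),\qquad\omega=\epsilon/y_0+O(\epsilon^2).
\]
Thus $\omega>0$, $d\omega/d\rho<0$ and $\lambda^2=-\omega\re Q'(z_*)>0$. So the minimum is a saddle of \eqref{unp} at the level $\rho$. It has the homoclinic loop
\[
p=-\sqrt{y^2-\rho^2}=-\sqrt\epsilon\,N(\psi,\epsilon)\sin\frac\psi2,\qquad dt=-\frac{y\,d\psi}{mp},\qquad0<\psi<2\pi,
\]
where $N$ is positive and analytic, and $N(\psi,0)$ is constant. We take $t=0$ at $\psi=\pi$.

In \eqref{pert} take a single polynomial $R=q$. We have $\im(z/Q)=\epsilon^{-1}\sin\vartheta$. By \eqref{hdot}, the part of $\int\mathcal M\,dt$ which contains $\kappa$ is $\re(\kappa Be^{i\varphi})/(\rho\omega)$, where
\[
B=\int_{-\infty}^\infty(G+ip)e^{i\Phi}dt,\qquad G=x+\frac{\rho^2\omega}{\epsilon y}\sin\vartheta .
\]
The function $G$ is analytic in $(\psi,\epsilon)$. It vanishes at $\psi=0$ and $\psi=2\pi$ because $\mathcal M$ vanishes at the saddle, and
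\[
G(\psi,0)=x_0(1-\cos\psi)-y_0\sin\psi .
\]
Moreover $|\Phi|\le C\sqrt\epsilon\,(1+|\log\sin(\psi/2)|)$, and $\Phi/\sqrt\epsilon$ tends pointwise to a constant multiple of
\[
\Theta(\psi)=\int_\pi^\psi\frac{\cos\psi'}{\sin(\psi'/2)}\,d\psi' .
\]
By dominated convergence, as $\epsilon\to0$,
\begin{gather*}
\int p\cos\Phi\,dt\to-\frac{2\pi y_0}m,\\
\int G\sin\Phi\,dt\to\mathrm{const}\cdot\int_0^{2\pi}\Big(x_0\sin\frac\psi2-y_0\cos\frac\psi2\Big)\Theta\,d\psi .
\end{gather*}
The last integral is zero. Its first term vanishes because $\Theta$ is odd about $\pi$. Integration by parts turns the second term into a multiple of $\int_0^{2\pi}\cos\psi\,d\psi$. Hence $\im B\to-2\pi y_0/m\ne0$. Fix a small $\epsilon$ with $B\ne0$, and let $\rho_0,\omega_0$ be the corresponding values of $\rho,\omega$.

Now take $\kappa=\tau$ and $P=\tau\gamma(Q-\omega_0q)$ with $\tau,\gamma>0$. This is equation \eqref{bern} with
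\[
a=i+\tau\gamma,\qquad b=i+\tau\gamma(1-\omega_0)+\tau j .
\]
At the level $\rho_0$ we have $\int\mathcal M\,dt=\tau M(\varphi)$, where $M(\varphi)=\gamma A+\re(Be^{i\varphi})/(\rho_0\omega_0)$ for some constant $A$. Fix $\gamma$ so small that $M$ has a simple zero.

By \eqref{zrho}, on the perturbed cylinder
\[
\dot\rho=\tau\gamma\rho(\omega-\omega_0)+\tau x_*\cos\phi+O(\tau^2),\qquad\dot\phi=\omega+O(\tau).
\]
Its Poincar\'e map is $\rho\mapsto\rho+2\pi\tau\gamma\rho(1-\omega_0/\omega)+O(\tau^2)$ in $C^1$. Since $d\omega/d\rho<0$, for small $\tau$ there is a hyperbolic periodic orbit $\mathcal C$ which attracts a fixed annulus of the cylinder. It tends in $C^1$ to the circle $\rho=\rho_0$ as $\tau\to0$.

Therefore $W^s(\mathcal C)$ contains the part of $\{u=0\}$ near $\rho=\rho_0$. The manifold $W^u(\mathcal C)$ meets $\Sigma^-$ in a curve $v=0$, $\rho=\rho_\tau(\varphi)$, with $\rho_\tau\to\rho_0$ in $C^1$. By Lemma \ref{mel}, $\tau^{-1}S(\rho_\tau(\varphi),\varphi,\mu)\to M(\varphi)$ in $C^1$. So the image of this curve in $\Sigma^+$ crosses $\{u=0\}$ transversally. This gives a transversal homoclinic orbit, which persists for nearby $(a,b)$. The Smale--Birkhoff theorem \cite{GH} gives the horseshoe.

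\smallskip
\noindent{\it Statement $(b)$.} Let $f$ be such a first integral. It is constant on $W^s_{\rm loc}(\mathcal C)$, and it has the same value on a small piece of $W^s(\mathcal C)$ around a homoclinic point of $W^u_{\rm loc}(\mathcal C)$. Take an affine section of $\mathcal C$. By the $\lambda$--lemma, the backward images of this piece contain discs of the section which converge in $C^1$ to $W^s_{\rm loc}(\mathcal C)$ and are disjoint from it. So on every short segment transversal to $W^s_{\rm loc}(\mathcal C)$ the analytic function $f-f(\mathcal C)$ has a nonisolated zero, and it vanishes identically there. These segments fill an open subset of the section. Hence $f$ is constant. \qed

\subsection{Proof of Theorem \ref{t3}}

We use Shilnikov's theorem \cite{Sh1,Sh2}, see also \cite{HS}, in the following form. Let an analytic vector field in $\R^4$ have a singularity with nonreal eigenvalues $\lambda^u,\overline{\lambda^u},\lambda^s,\overline{\lambda^s}$, where $\re\lambda^s<0<\re\lambda^u$ and $\re(\lambda^u+\lambda^s)\ne0$. Suppose that along a homoclinic orbit the tangent spaces of the stable and unstable manifolds meet only in the direction of the flow. Then the flow has a horseshoe.

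For $\alpha,b,d\in\C$ consider the quadratic equation
\begin{equation}\label{quad}
\dot q=(j+\epsilon\alpha)(q^2+1)+(\epsilon\bar d-\epsilon^2j\bar b)(q-i).
\end{equation}
Put $q=i+\epsilon^2Z+\epsilon jW$ with $Z,W\in\C$, and let a prime denote differentiation in $\epsilon t$. With $U=2iZ-|W|^2$ we have
\[
q^2+1=\epsilon^2U+\epsilon^4Z^2+\epsilon^3jW\im U .
\]
As $\epsilon\to0$, equation \eqref{quad} converges on compact sets, with derivatives, to
\[
W'=U+dW,\qquad Z'=\alpha U-W\im U+\bar dZ+bW .
\]
It follows that $U'=(2i\alpha+\bar d-W-\overline W)U-d|W|^2+2ibW$, and so
\[
W''=(2ib-2i\alpha d-|d|^2)W+dW^2+(2i\alpha+d+\bar d-W-\overline W)W' .
\]
Let $\gamma,\nu\in\C$ with $\nu\ne0$. Taking $d=3i/\nu$, $W=-\nu V$ and suitable $\alpha,b$, we obtain
\begin{equation}\label{osc}
V''=2iV-3iV^2+(\gamma+\nu V+\bar\nu\overline V)V' .
\end{equation}
Horseshoes persist under $C^1$ small perturbations. So it suffices to find one for \eqref{osc}, whose time we again call $t$.

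For $\gamma=\nu=0$ the origin has the eigenvalues $\pm1\pm i$. The complex valued function $\mathcal E=\frac12V'^2-i(V^2-V^3)$ is a first integral, and there is a family of homoclinic orbits
\[
V=\sech^2\frac{(1+i)t+i\eta}2,\qquad|\eta|<\pi .
\]
Use $(\mathcal E,\eta)$ as coordinates on a cross section of this family. The perturbed stable and unstable manifolds are graphs over $\eta$. Integrating $\mathcal E'=(\gamma+\nu V+\bar\nu\overline V)V'^2$ along them shows that their difference is
\[
\Delta=\gamma J_0+\nu J_1+\bar\nu J_2(\eta)+O(|\gamma|^2+|\nu|^2),
\]
where $J_0,J_1,J_2$ are the integrals over $\R$ of $V'^2$, $VV'^2$ and $\overline VV'^2$. By Cauchy's theorem $J_0$ and $J_1$ do not depend on $\eta$, and
\[
J_0=(1+i)\int_{\R}\Big(\frac d{dx}\sech^2\frac x2\Big)^2dx\ne0 .
\]
As $\eta\to\pi$ the orbit approaches a double pole of $\sech^2$. Rescaling $t$ by $\pi-\eta$ shows that $(\pi-\eta)^7J_2(\eta)$ tends to a nonzero multiple of
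\[
\int_{\R}\frac{dt}{((1-i)t+i)^2((1+i)t-i)^6}.
\]
The two poles lie on opposite sides of the real axis, so this integral is nonzero by the residue theorem. Hence $|J_2(\eta)|\to\infty$, and we can fix $\eta$ with $|J_2(\eta)|>|J_1|$ and $J_2'(\eta)\ne0$.

The first inequality gives $\nu_0\ne0$ with $\nu_0J_1+\bar\nu_0J_2=J_0$. Take $\nu=\tau\nu_0$ with a small $\tau>0$. The implicit function theorem gives $\gamma=-\tau+O(\tau^2)$ such that $\Delta=0$, so \eqref{osc} has a homoclinic orbit. The condition on the tangent spaces holds because $\partial_\eta\Delta=\tau\bar\nu_0J_2'+O(\tau^2)\ne0$. Finally, $\lambda^u$ and $\lambda^s$ are the roots of $\lambda^2-\gamma\lambda-2i$, so $\re(\lambda^u+\lambda^s)=\re\gamma\ne0$. Shilnikov's theorem applies. \qed

\section{Appendix: a residue computation}

We prove that the integrals in \eqref{ABC} satisfy $B_1C_2-B_2C_1\ne0$ for all small $\beta>0$. By \eqref{hdot},
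\[
B_l=\int_{-\infty}^\infty\Big(\frac{\widehat R_l}{\rho\omega}+\rho\,\Gamma_l\Big)E\,dt,
\]
and on the loop $\Gamma_1=-r^2Q^\circ/(\omega^2s^3)$ and $\Gamma_2=-1/s$.

Continue the functions in \eqref{loop} to complex $\sigma$, with $\bar\xi$ standing for $\gamma/\cosh(\sigma+i\beta)$. For an even rational function $f$ of $(\xi,\bar\xi)$, let $J_\beta[f]$ be the sum of the residues of $fEr/s$ in the strip $0<\im\sigma<\pi$. The shift $\sigma\mapsto\sigma+i\pi$ multiplies $fEr/s$ by $e^{-\pi\Omega}$. So for the integrands of $B_l$ and $C_l$, which vanish at the saddle,
\[
\int_{-\infty}^\infty fE\,dt=\frac{2\pi i}{\lambda(1-e^{-\pi\Omega})}\,J_\beta[f].
\]
Also $J_\beta[Q^\circ]=0$, because $Q^\circ E\,dt=-i\,dE$. Hence $B_1C_2-B_2C_1$ is a nonzero multiple of
\begin{equation}\label{det}
J_\beta[\widehat R_1]\,J_\beta[\Gamma_2]-J_\beta[\widehat R_2]\,J_\beta[\Gamma_1].
\end{equation}

Put $\sigma=i\pi/2+\beta w$. Then $s=r-\gamma^2/(\sinh^2\beta w+\sin^2\beta)$. As $\beta\to0$ we have $r\to1/3$, $\gamma/\beta\to2/\sqrt3$ and $\beta\Omega\to1$. The only possible poles in the strip are $w=\pm i$ and the two zeros of $s$, which tend to $\pm\sqrt3$. Uniformly on the circle $|w|=3$,
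\[
\xi\to\frac2{\sqrt3\,i(w-i)},\qquad\bar\xi\to\frac2{\sqrt3\,i(w+i)},\qquad e^{\pi\Omega/2}\,\frac{Er}s\to\frac{e^{iw}(w+i)^2}{w^2-3}.
\]
So $\beta^{-1}e^{\pi\Omega/2}J_\beta[f]$ tends to the sum $J[f]$ of the residues of
\[
f_0(w)\,\frac{e^{iw}(w+i)^2}{w^2-3},
\]
where $f_0$ is the limit of $f$. At $w=\pm\sqrt3$ the residue equals $e^{iw}(w+i)^2/(2w)$ times the factor in the following table.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cccc}
f&\widehat R_1&\widehat R_2&\Gamma_1&\Gamma_2\\ \hline
f_0&1&\dfrac23-\dfrac4{3(w-i)^2}&-\dfrac{9(w^4-1)}{2(w^2-3)^2}&-\dfrac{3(w^2+1)}{w^2-3}\\
\text{factor}&1&\dfrac{3-iw}6&-\dfrac38(17+7iw)&-(4+iw)
\end{array}
\]
The only other residue occurs for $\widehat R_2$ at $w=i$, and it equals $-2i/(3e)$. Put
\[
\mathsf a=\sin(\sqrt3+\pi/3)=0.3544\ldots,\qquad\mathsf b=\sqrt3\cos(\sqrt3+\pi/3)=-1.6195\ldots
\]
Up to the common factor $4i/\sqrt3$ we obtain
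\begin{align*}
J[\widehat R_1]&=\mathsf a\approx0.354,&J[\widehat R_2]&=\frac{3\mathsf a-\mathsf b}6-\frac1{2\sqrt3\,e}\approx0.341,\\
J[\Gamma_1]&=-\frac38(17\mathsf a+7\mathsf b)\approx1.992,&J[\Gamma_2]&=-(4\mathsf a+\mathsf b)\approx0.202 .
\end{align*}
With this normalization $J[\widehat R_1]J[\Gamma_2]<0.08$ and $J[\widehat R_2]J[\Gamma_1]>0.67$. Therefore \eqref{det} is nonzero for all small $\beta$. \qed

\end{document}
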